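# The sharp noise threshold and the asymptotic Lyapunov exponent of randomly perturbed multimodal circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the circle maps $x\mapsto a+x+L\psi(x)$ with uniform additive noise of amplitude $\varepsilon$. We prove that the Lyapunov exponent equals $\log L+\int\log|\psi'|+O(L^{-1/2})$ in three situations: for every $a$, when $\varepsilon$ exceeds an explicit threshold of order $1/L$; for all $\varepsilon>0$ simultaneously, when $a$ avoids a set of measure $O(1/L)$; and under a finite-time summability condition on the critical orbits. The threshold is sharp, including its constant. The orders of the exceptional set and of the error term are also optimal. This improves theorems of Lian–Stenlund and Blumenthal–Yang.

## 1. Introduction

Let $\psi:\mathbb R/\mathbb Z\to\mathbb R$ be a $C^2$ function whose critical points $c_1,\dots,c_N$ are nondegenerate, and fix an integer $q$. Put
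$$f(x)=a+qx+L\psi(x)\pmod 1,\qquad \kappa=\min_i|\psi''(c_i)|,\qquad \chi=\int_0^1\log|\psi'|\,dx .$$
We study the Markov chain $x_{n+1}=f(x_n)+\omega_{n+1}$, where the kicks $\omega_n$ are independent and uniform on $[-\varepsilon,\varepsilon]$, with $\varepsilon>0$. The Lyapunov exponent of an ergodic stationary measure $\mu$ is $\lambda=\int\log|f'|\,d\mu$. We write $D_j(x)=|(f^j)'(x)|$ for derivatives of the unperturbed map.

### Previous results

Lian and Stenlund [LS] treat $q=1$ and prove the following.

* If $\varepsilon\ge CL^{\beta-1}$ with $0<\beta\le1$, then $\lambda\ge(\beta-o(1))\log L$ for all $a$.
* If $\varepsilon$ exceeds a quantity asymptotic to $2/(\kappa L)$, the stationary measure is unique. In that case $\lambda\ge(\frac12-o(1))\log L$ for $a$ in a set whose measure tends to $1$.
* If $\varepsilon\le c/L$ with $c$ small, negative exponents occur for some $a$.

The strongest result for smaller noise that I know of is due to Blumenthal and Yang [BY], who treat $q=0$. Fix $c,\beta\in(0,1)$, let $L$ be large, and assume
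$$\operatorname{dist}\big(f^l(c_i),\{c_1,\dots,c_N\}\big)\ge c\qquad(1\le l\le k,\ 1\le i\le N).\tag{1}$$
If $\varepsilon\ge L^{-(2k+1)(1-\beta)+\alpha}$ with $\alpha\ge0$, they prove that the stationary measure is unique and that
$$\lambda\ge\min\Big\{\frac{\alpha}{k+1},\frac1{10}\Big\}\log L .$$

For the unperturbed maps with $q=1$, Takahasi [Ta] proves that there is $\gamma>0$ such that $D_j(v)\ge L^{\gamma j}$ for all $j$ and all critical values $v$, on a set of parameters whose measure tends to $1$.

### New results

Say that the system has **property $\mathcal P(B)$** if the following two statements hold.

1. There is a unique stationary probability measure. It is equivalent to Lebesgue measure, and its density satisfies $\|\rho-1\|_{L^1}\le BL^{-1/2}$.
2. For every $x_0$, almost surely $\frac1n\sum_{j<n}\log|f'(x_j)|\to\lambda$, and
$$|\lambda-\log L-\chi|\le BL^{-1/2}.$$

Constants depend only on $\psi$ and $q$ unless stated otherwise.

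**Theorem A (all parameters).** For each $\delta\in(0,1)$ there are $B(\delta)$ and $L_0(\delta)$ such that the following hold for $L\ge L_0(\delta)$.

(a) If $\varepsilon\ge\dfrac{1+\delta}{\kappa L}$, then $\mathcal P(B(\delta))$ holds for every $a$.

(b) If $\varepsilon\le\dfrac{1-\delta}{\kappa L}$, then for some $a$ there is an ergodic stationary measure with $\lambda\le\log2-1<0$.

**Theorem B (all noise levels).** There are $B,C,L_0$ such that for each $L\ge L_0$ there is a set $\mathcal G_L\subset[0,1)$ of measure at least $1-C/L$ for which $\mathcal P(B)$ holds for every $a\in\mathcal G_L$ and every $\varepsilon>0$.

**Theorem C (finite-time criterion).** There are $\theta\in(0,1]$, $B$ and $L_0$ with the following property. Let $L\ge L_0$. Suppose that for each critical value $v$ of $f$ there is an integer $k=k(v)\ge0$ such that
$$\sum_{j=1}^{k}\frac1{\sqrt{D_j(v)}}+\frac1{\sqrt{\varepsilon L}\;D_k(v)}\le\theta .\tag{2}$$
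Then $\mathcal P(B)$ holds.

For $q=0$, condition (1) gives $D_j(v)\ge(cL/M)^j$ for $j\le k$, where $M=M(\psi)$. So (2) holds once $cL\ge C$ and $\varepsilon\ge CL^{-1}(cL/M)^{-2k}$. For $L$ large, independently of $k$, this covers the entire range of [BY]. There it replaces a lower bound of at most $\frac1{10}\log L$ by the exact asymptotics. Condition (2) also allows close returns of the critical orbits to the critical set.

Theorem B follows from Theorem C and a deterministic estimate.

**Theorem D.** There is $K_0$ such that, whenever $K_0\le K\le L^{1/16}$, the set of $a$ for which $D_j(v)<K^j$ for some critical value $v$ and some $j\ge1$ has measure at most $K^3/L$.

This is a quantitative form of Takahasi's theorem. For fixed $K$ the order $1/L$ is optimal, because attracting fixed points occupy a parameter set of that order (Section 6). For the same reason, a remark in the arXiv version of [Ta] about decay faster than every power of $1/L$ cannot hold as literally stated.

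Section 6 also shows that the error $L^{-1/2}$ and the noise scale in (2) cannot be improved in general.

### Method and credit

Following a critical orbit during a "bound period" is due to Benedicks and Carleson [BC], and is used for this model in [BY]. The distortion sum $A_n$ below is used by Tsujii [Ts], Takahasi [Ta] and, with noise, Shen [Sh]. The first sum in (2) is a truncation of the Nowicki–van Strien sum [NS]. Variation estimates in the style of Lasota and Yorke [LY] were applied to towers and induced maps with critical points in [BV] and [ALV]. Our parameter exclusion is in the spirit of [Ts].

We choose the bound periods so that the induced transfer operator, averaged over the noise, satisfies a variation estimate uniform in $L$, $k$ and $\varepsilon$. Near the threshold we use a separate escape argument. The proofs rely only on textbook results.

## 2. Preliminaries

### Rescaling

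From now on we work on the circle $\mathbb T=\mathbb R/L\mathbb Z$, with
$$F(x)=Lf(x/L)=b+qx+L^2\psi(x/L),\qquad b=La,\qquad \sigma=L\varepsilon .$$
The kicks are now uniform on $[-\sigma,\sigma]$. Derivatives along orbits, and hence Lyapunov exponents, are unchanged. We now write $D_j(x)=|(F^j)'(x)|$, and we use lifts to $\mathbb R$ when convenient.

Let $g=|F'|$, let $Z=\{g=0\}$, and let $J_r=\{x:\operatorname{dist}(x,Z)<r\}$. None of these depends on $b$. Note that $F''(x)=\psi''(x/L)$.

On fixed neighbourhoods of the $c_i$ we have $|\psi''|\ge\kappa/2$, and outside them $|\psi'|$ is bounded below. Hence for large $L$ the set $Z$ has exactly $N$ points, one within $O(1)$ of each $Lc_i$, and there is a constant $M\ge1$ with
$$|F''|\le M,\qquad M^{-1}\operatorname{dist}(x,Z)\le g(x)\le M\operatorname{dist}(x,Z)\le ML .\tag{3}$$

We always assume that $L$ is large. We write $|E|$ for length and $dm=dx/L$. Densities and $L^p$ norms refer to $m$. The letters $C,c$ denote positive constants that may change from line to line.

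Put $\varphi=\log(g/L)$. Then
$$\|\varphi\|_3\le C,\qquad \int\varphi\,dm=\int_0^1\log|\psi'+q/L|\,dx=\chi+O(L^{-1}\log L).\tag{4}$$
The first bound follows from (3). For the second, compare $\log|\psi'+q/L|$ with $\log|\psi'|$. At distance $s\ge C/L$ from $\{c_i\}$ they differ by at most $C/(Ls)$. On the remaining set each has integral $O(L^{-1}\log L)$ in absolute value.

### Distortion

If $D_n(x)>0$, define
$$A_n(x)=\sum_{j<n}\frac{D_j(x)}{g(F^jx)}=\sum_{j<n}\frac{D_j(x)^2}{D_{j+1}(x)},\qquad A_0=0 .$$
Put $c_0=1/(8M)$.

**Lemma 1.** Let $x_j=F^j(x)$ and $D_n(x)>0$. Given kicks $\omega_1,\dots,\omega_n$, let $y_{j+1}=F(y_j)+\omega_{j+1}$, and let $H$ be the map $y_0\mapsto y_n$. Suppose that $\Delta>0$ satisfies
$$|y_0-x|+\sum_{j=1}^n\frac{|\omega_j|}{D_j(x)}\le\Delta,\qquad \Delta A_n(x)\le c_0 .$$
Then:

(a) $|y_j-x_j|\le2\Delta D_j(x)$ for $j\le n$.

(b) The ratios $g(y_j)/g(x_j)$ for $j<n$, and $g(y_0)\cdots g(y_{j-1})/D_j(x)$ for $j\le n$, lie in $[\frac12,2]$.

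(c) $|H''(y_0)/H'(y_0)|\le1/(2\Delta)$.

Statements (b) and (c) do not involve $\omega_n$, so for them the term $j=n$ may be omitted from the hypothesis.

*Proof.* Write $D_j=D_j(x)$, $A_n=A_n(x)$ and $e_j=|y_j-x_j|/D_j$. Taylor's formula gives
$$e_{j+1}\le e_j\Big(1+\frac{Me_jD_j}{2g(x_j)}\Big)+\frac{|\omega_{j+1}|}{D_{j+1}} .$$
If $e_0,\dots,e_j\le2\Delta$, this yields $e_{j+1}\le\Delta\exp(M\Delta A_n)\le2\Delta$. So (a) follows by induction. It implies
$$\sum_{j<n}\Big|\frac{F'(y_j)}{F'(x_j)}-1\Big|\le2M\Delta A_n\le\frac14,$$
which gives (b). Finally,
$$\Big|\frac{H''}{H'}\Big|\le\sum_{j<n}\frac{M}{g(y_j)}\Big|\frac{dy_j}{dy_0}\Big|\le4MA_n\le\frac1{2\Delta}.\qquad\blacksquare$$

### Variation

For $u\in L^1(\mathbb T)$ let
$$\operatorname{Var}u=\sup\Big\{\int u\,\xi'\,dx:\ \xi\in C^1(\mathbb T),\ |\xi|\le1\Big\},\qquad \|u\|=\operatorname{Var}u+\|u\|_\infty .$$
We use the standard inequalities $\|uw\|\le\|u\|\,\|w\|$ and $\|u-\int u\,dm\|_\infty\le\operatorname{Var}u$. In particular, a probability density satisfies $\|u\|\le1+2\operatorname{Var}u$.

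Let $\Phi:\mathbb T\to\mathbb T$ be $C^2$, and let $J$ be a finite union of arcs on whose closure $\Phi'\ne0$. Write $\Phi_*$ for the push-forward of densities. The identity
$$\int\Phi_*(1_Ju)\,\xi'\,dx=\int\frac{1_Ju}{\Phi'}\,(\xi\circ\Phi)'\,dx$$
gives
$$\operatorname{Var}\Phi_*(1_Ju)\le\|u\|\,\|1_J/\Phi'\|.\tag{5}$$
If $J$ is a single arc, then
$$\|1_J/\Phi'\|\le\Big(3+|J|\sup_J\Big|\frac{\Phi''}{\Phi'}\Big|\Big)\sup_J\frac1{|\Phi'|}.\tag{6}$$

Let $P$ be the transfer operator of the chain, that is, the average of $(F+\omega)_*$ over the kick $\omega$. The set $J_r^c$ consists of at most $N$ arcs. By (3), $g\ge r/M$ on it and $\int_{J_r^c}|F''|g^{-2}dx\le C/r$. Therefore
$$\|1_{J_r^c}/F'\|\le C/r,\qquad \operatorname{Var}P(1_{J_r^c}u)\le C\|u\|/r .\tag{7}$$
The function $(2\sigma)^{-1}1_{[-\sigma,\sigma]}$ has variation $1/\sigma$, so we also have
$$\operatorname{Var}Pu\le\sigma^{-1}\int|u|\,dx .\tag{8}$$

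**Lemma 2.** $\ \|Pu-\int u\,dm\|_{3/2}\le CL^{-1/2}\|u\|$.

*Proof.* By duality, and because the $L^3$ norm is translation invariant, it suffices to prove
$$\Big|\int(\xi\circ F)\,u\,dm\Big|\le CL^{-1/2}\|\xi\|_3\|u\|$$
for continuous $\xi$ of mean zero. Such a $\xi$ has a primitive $\Xi$ on $\mathbb T$ with $|\Xi|\le L\|\xi\|_3$. Put $r=\sqrt L$. By (7), the integral over $J_r^c$ has modulus
$$\frac1L\Big|\int\frac{1_{J_r^c}u}{F'}(\Xi\circ F)'\,dx\Big|\le CL^{-1/2}\|\xi\|_3\|u\| .$$

The set $J_r\setminus Z$ consists of $2N$ arcs of monotonicity, each with an endpoint $z\in Z$. On such an arc put $y=|F(x)-F(z)|$. By (3), $y\le ML$ and $g(x)\ge c\sqrt y$. So the arc contributes at most
$$\frac{C\|u\|}{L}\int_0^{ML}\frac{|\xi(F(z)\pm y)|}{\sqrt y}\,dy=\frac{C\|u\|}{\sqrt L}\int_0^M\frac{|\xi(F(z)\pm Ls)|}{\sqrt s}\,ds .$$
Since $s^{-1/2}\in L^{3/2}(0,M)$, Hölder's inequality finishes the proof. $\blacksquare$

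### Uniqueness

The transition probabilities have bounded densities and depend continuously on the starting point in total variation. Hence stationary probability measures exist, each has a bounded density, and $\log g$ is integrable for each.

**Lemma 3.** Suppose that a stationary density $\rho$ is positive almost everywhere. Then $\mu=\rho\,m$ is the only stationary probability measure. Moreover, for every starting point, $\frac1n\sum_{j<n}\log g(x_j)\to\int\log g\,d\mu$ almost surely.

Here and in $\mathcal P(B)$, if $x_0$ is itself a critical point, the infinite term $j=0$ is omitted.

*Proof.* If $E$ is invariant modulo $\mu$, then $1_E$ agrees Lebesgue-almost everywhere with the continuous function $x\mapsto\mathbb P(x_1\in E\mid x_0=x)$. Since $\mathbb T$ is connected, $1_E$ is almost everywhere constant. Thus $\mu$ is ergodic.

By Birkhoff's theorem, the averages of any $\mu$-integrable function converge almost surely to its integral, for Lebesgue-almost every starting point. Since $x_1$ has a density, this holds for every starting point. Applying it to continuous functions gives uniqueness. $\blacksquare$

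By Lemma 3 and (4), to prove $\mathcal P(B)$ it suffices to find a positive stationary density $\rho$ with
$$\|\rho-1\|_1+\Big|\int\varphi\,(\rho-1)\,dm\Big|=O(L^{-1/2}).\tag{9}$$

## 3. Proof of Theorem C

Until $\theta$ is fixed at the end of Step 2, the constants $C$ do not depend on it.

### Step 1. Bound periods

Fix $z\in Z$. Put $v=F(z)$, $k=k(v)$ and $D_j=D_j(v)$. Define
$$\beta_i=D_{i+1}^{-1/2}+\theta D_i^{-1/2}\quad(0\le i<k),\qquad S_n=\sum_{i<n}\beta_i^2D_i^2\quad(0\le n\le k).$$
By (2), $\sum_i\beta_i\le3\theta$. Also $S_n\ge A_n(v)$, and $S_n\ge\theta^2D_{n-1}$ for $n\ge1$.

Put $c_1=c_0/(3M)$ and $\mathcal T=\{2^i\sqrt\sigma:i\ge0\}$. For $t\in\mathcal T$, let $n(t)$ be the largest $n\le k$ with $t^2S_n\le c_1$. Let $p(t)$ be the smallest index in $\{0,\dots,n(t)\}$ at which $D_p$ is maximal. Then $p(t)$ is nonincreasing in $t$, and $D_{p(t)}\ge1$.

**Lemma 4.** $\displaystyle\ \sum_{t\in\mathcal T}\frac1{tD_{p(t)}}\le C\theta\quad$ and $\displaystyle\quad\sum_{t\in\mathcal T}t\,p(t)\le\frac4\theta$.

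*Proof.* By (2), the scales with $n(t)=k$ contribute at most $2/(\sqrt\sigma D_k)\le2\theta$ to the first sum.

Suppose that $n=n(t)<k$, and put $u_i=t\beta_iD_i$. Maximality of $n$ gives $\sum_{i\le n}u_i^2>c_1$. Since $c_1\le1$, it follows that $\sum_{i\le n}\min(u_i^2,1)\ge c_1$. For $i\le n$ we have $1/(tD_{p(t)})\le1/(tD_i)=\beta_i/u_i$. Hence
$$\frac{c_1}{tD_{p(t)}}\le\sum_{i<k}\beta_i\min(u_i,u_i^{-1}).$$
For fixed $i$, the numbers $u_i$ form a geometric progression of ratio $2$ as $t$ runs through $\mathcal T$. So $\sum_t\min(u_i,u_i^{-1})\le4$, and these scales contribute at most $12\theta/c_1$.

For the second sum,
$$\sum_tt\,p(t)\le\sum_{n=1}^k\ \sum_{t:\,t^2S_n\le c_1}t\le\sum_{n=1}^k\frac2{\sqrt{S_n}}\le\frac2\theta\sum_{n=1}^kD_{n-1}^{-1/2}\le\frac4\theta.\qquad\blacksquare$$

### Step 2. The induced operator

Divide $\mathbb T$ into $N$ arcs according to the nearest point $z\in Z$. Divide the arc belonging to $z$ into the following *pieces*:

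* the *core* $\{|x-z|\le\sqrt\sigma\}$, which has scale $t=\sqrt\sigma$;
* for each larger $t\in\mathcal T$, the at most two arcs forming $\{t/2<|x-z|\le t\}$, which have scale $t$.

There are finitely many nonempty pieces. For a piece $J$ of scale $t$ put $p(J)=p(t)$, computed for its critical point $z$. Define
$$Qu=\sum_JP^{p(J)+1}(1_Ju).$$
This operator is positive and preserves integrals. We claim that for a piece $J$ of scale $t$, with $p=p(J)$,
$$\operatorname{Var}P^{p+1}(1_Ju)\le\frac{C\|u\|}{tD_p}.\tag{10}$$

Since $\sigma\le t^2$, every point $F(x)+\omega_0$ with $x\in J$ and $|\omega_0|\le\sigma$ lies in
$$V=\{y:|y-v|\le(M/2+1)t^2\}.$$
Put $\Delta=3Mt^2$. We have $\sum_{j=1}^kD_j^{-1}\le1$ and $\Delta A_p(v)\le3Mt^2S_p\le c_0$. So Lemma 1 applies to the orbit of $v$, for every $y_0\in V$ and all admissible kicks $\omega_1,\dots,\omega_p$. The corresponding $p$-step map $H$ therefore satisfies
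$$|H'|\ge D_p/2,\qquad |H''/H'|\le1/(6Mt^2)\qquad\text{on }V.\tag{11}$$

Suppose that $J$ is not a core, and put $\Phi(x)=H(F(x)+\omega_0)$. On $J$ we have $t/(2M)\le g\le Mt$. Hence $|\Phi'|\ge tD_p/(4M)$ and
$$|\Phi''/\Phi'|\le M/g+g\,|H''/H'|\le C/t .$$
Now (5) and (6), averaged over the kicks, give (10).

Suppose that $J$ is a core, so that $\sigma=t^2$. By (8), $w=P(1_Ju)$ has $\operatorname{Var}w\le2\|u\|/t$. This is (10) if $p=0$.

If $p\ge1$, then (11) shows that $V$ contains no critical point, so $V$ is a proper arc. Since $w$ vanishes outside $V$, we get $\|w\|\le2\operatorname{Var}w\le4\|u\|/t$. By (5), (6) and (11), $\operatorname{Var}H_*w\le C\|w\|/D_p$. Averaging over the kicks proves (10).

Summing (10) and using Lemma 4 gives
$$\operatorname{Var}Qu\le C_1\theta\|u\|,$$
with $C_1$ independent of $\theta$. **Fix $\theta\in(0,1]$ with $C_1\theta\le\frac14$.**

The probability densities of variation at most $\frac12$ form a convex set that is compact in $L^1$. Its elements have $\|u\|\le2$, so $Q$ maps it into itself. Hence it contains a fixed point $h=Qh$, and
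$$\tfrac12\le h\le\tfrac32,\qquad\|h\|\le2 .$$

### Step 3. The stationary density

Put
$$h_1=\sum_J\sum_{i=1}^{p(J)}P^i(1_Jh).$$
Then $P(h+h_1)=h_1+Qh=h+h_1$. Thus
$$\rho=\frac{h+h_1}{1+\int h_1\,dm}$$
is a positive stationary density. By Lemma 4,
$$\sum_Jp(J)\,m(J)\le C/L,\qquad\text{and so}\qquad\int h_1\,dm\le C/L .\tag{12}$$

Let $x\in J$ with $p=p(J)\ge1$, and let $y_0,\dots,y_{p-1}$ be the next $p$ points of a random orbit of $x$. Then
$$\sum_{i<p}\varphi(y_i)=\log\big(|H'(y_0)|/L^p\big).$$
By (3) and (11), $\frac12\le|H'(y_0)|\le(ML)^p$. So this sum has modulus at most $Cp\log L$, and (12) gives
$$\Big|\int\varphi\,h_1\,dm\Big|\le CL^{-1}\log L .\tag{13}$$

Let $E$ be the union of the pieces with $p(J)=0$. Since $p(t)$ is monotone, $E^c$ consists of at most $N$ arcs, so $\|1_Eh\|\le C$. By (12), $m(E^c)\le C/L$. The equation $h=Qh$ reads
$$h=P(1_Eh)+e,\qquad 0\le e\le\tfrac32,\qquad\int e\,dm=\int_{E^c}h\,dm\le C/L .$$
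Thus $\|e\|_{3/2}\le CL^{-2/3}$, and Lemma 2 gives $\|h-1\|_{3/2}\le CL^{-1/2}$. Together with (4), (12), (13) and Hölder's inequality, this proves (9). $\blacksquare$

## 4. Proof of Theorem A

### Part (a)

If $\sigma\ge\theta^{-2}$, then (2) holds with $k=0$ for every parameter. We may therefore assume
$$(1+\delta)/\kappa\le\sigma\le\theta^{-2}.$$

**Lemma 5.** For each $R\ge1$ there is $T(R)\ge1$, depending also on $\delta$, with the following property. If $L$ is large in terms of $R$ and $\delta$, then for every $b$ and every starting point in $J_R$, the expected exit time from $J_R$ is at most $T(R)$.

*Proof.* Put $\sigma'=(1+\delta/2)/\kappa$. Choose $\kappa'\in(0,\kappa)$ with $\kappa'\sigma'>1$, and put $\gamma=2\sigma'-2/\kappa'>0$. For large $L$, the set $J_{R+1}$ consists of $N$ disjoint arcs of length $2R+2$, on which $|F''|\ge\kappa'$.

Define intervals by $U_0=\{x_0\}$ and $U_{n+1}=F(U_n)+[-\sigma',\sigma']$. Suppose that $U_n\subset J_{R+1}$. The second difference of $F$ at the endpoints and midpoint of $U_n$ has modulus at least $\kappa'|U_n|^2/4$ and at most $2|F(U_n)|$. Hence
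$$|U_{n+1}|\ge\frac{\kappa'}8|U_n|^2+2\sigma'\ge|U_n|+\gamma ,$$
where we used $\kappa's^2/8-s\ge-2/\kappa'$ for all real $s$.

So there is a sequence of kicks in $[-\sigma',\sigma']$ whose orbit first leaves $J_{R+1}$ at a time $n\le n_0:=\lceil(2R+2)/\gamma\rceil+1$.

On $J_{R+2}$ we have $g\le M(R+2)$. Hence there is $\eta=\eta(R,\delta)\in(0,\delta/(2\kappa)]$ such that changing each of these kicks by at most $\eta$ moves each of $x_1,\dots,x_n$ by less than $1$. The changed kicks lie in $[-\sigma,\sigma]$, and the changed orbit leaves $J_R$.

Thus the chain leaves $J_R$ within $n_0$ steps with probability at least $(\eta\theta^2)^{n_0}$, from any starting point. The Markov property finishes the proof. $\blacksquare$

Let $\rho$ be a stationary density. It has finite variation by (8). We will bound this variation independently of $L$ and $b$.

Call a pair $1\le R<R'$ *separated* if the chain cannot jump from $J_{R'}\setminus J_R$ into $J_R$ in one step. Suppose that $(R,R')$ is separated, and write $J=J_R$. Put
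$$w=P(1_{J_{R'}^c}\rho),\qquad P_Ju=1_JP(1_Ju).$$
Stationarity and separation give $1_J\rho=P_J\rho+1_Jw$. By Lemma 5, $P_J^n\rho\to0$ in $L^1$, so $1_J\rho=\sum_{n\ge0}P_J^n(1_Jw)$. By (7), $\|w\|_\infty\le1+C\|\rho\|/R'$. Using Lemma 5 again,
$$\int_J\rho\,dx\le T(R)\int_Jw\,dx\le2NR\,T(R)\big(1+C\|\rho\|/R'\big).$$
Now apply (7) and (8) to $\rho=P(1_{J^c}\rho)+P(1_J\rho)$, using $\sigma^{-1}\le\kappa$. We obtain a constant $C_2\ge1$, independent of $R$ and $R'$, such that
$$\operatorname{Var}\rho\le C_2\Big(\frac1R+\frac{R\,T(R)}{R'}\Big)\|\rho\|+C_2R\,T(R).\tag{14}$$

Next we find a suitable separated pair. Choose $R_0\ge8C_2$ so that $R^2/(2M)\ge2R+\theta^{-2}$ for all $R\ge R_0$. Define
$$R_i'=8C_2R_iT(R_i),\qquad R_{i+1}=M(R_i')^2+1\qquad(0\le i\le N^2).$$
These numbers do not depend on $L$ or $b$, and we take $L$ large in terms of all of them. The $N^2+1$ intervals $[R_i,M(R_i')^2]$ are disjoint. So one of them, say $[R,M(R')^2]$, contains none of the $N^2$ numbers $\operatorname{dist}(F(z),z')$ with $z,z'\in Z$.

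This pair $(R,R')$ is separated. Indeed, let $x\in J_{R'}\setminus J_R$ have nearest critical point $z$. By (3),
$$R^2/(2M)\le\operatorname{dist}(F(x),F(z))\le M(R')^2/2 .$$
If $F(x)+\omega\in J_R$, then $\operatorname{dist}(F(x),z')\le R+\theta^{-2}$ for some $z'\in Z$. This forces $\operatorname{dist}(F(z),z')\in[R,M(R')^2]$, a contradiction.

For this pair, (14) gives
$$\operatorname{Var}\rho\le\tfrac14(1+2\operatorname{Var}\rho)+C_2R\,T(R).$$
Hence $\|\rho\|\le C(\delta)$. Lemma 2 now gives $\|\rho-1\|_{3/2}=O_\delta(L^{-1/2})$, which implies (9) by (4).

It remains to show that $\rho$ is positive. Fix an integer $n>C(\delta)$ and cut $\mathbb T$ into $n$ equal arcs. The average of the essential infima of $\rho$ on these arcs is at least $1-\operatorname{Var}\rho/n>0$. So $\rho$ is positive almost everywhere on one of them. By (3), the lifted image of that arc under $F$ has length at least $cL^2/n^2$, which exceeds $L$ for large $L$. Therefore $\rho=P\rho$ is positive on all of $\mathbb T$. $\blacksquare$

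### Part (b)

Here $\sigma\le(1-\delta)/\kappa$. Choose $i$ with $|\psi''(c_i)|=\kappa$, let $z\in Z$ be the critical point near $Lc_i$, and put $U=[z-2\sigma,z+2\sigma]$. For large $L$, the function $F''$ has constant sign on $U$, and
$$|F''|\le\kappa/(1-\delta)\le1/\sigma\quad\text{on }U.$$
Assume $F''>0$ on $U$; the other case is symmetric. Choose $b$ so that $F(z)=z-\sigma$. Then $F(U)\subset[z-\sigma,z+\sigma]$.

So from any $x\in U$, the next point is uniformly distributed on an interval of length $2\sigma$ that contains $z$ and lies in $U$. In particular, $U$ carries an ergodic stationary measure.

On $U$ we have $g(y)\le|y-z|/\sigma$. Among intervals of length $2\sigma$ containing $z$, the average of $\log|y-z|$ is largest when $z$ is an endpoint. By stationarity,
$$\lambda\le\frac1{2\sigma}\int_0^{2\sigma}\log\frac s\sigma\,ds=\log2-1.\qquad\blacksquare$$

## 5. Proofs of Theorems D and B

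In this section $K$ is large, $L\ge K^{16}$, and $\Lambda=K^{1/4}$. The constants $C$ do not depend on $K$. Let $G_n$ be the set of $b\in\mathbb T$ such that $D_j(v)\ge K^j$ for all critical values $v$ and all $j\le n$. Thus $G_0=\mathbb T$. In the rescaled parameter, Theorem D says that
$$\sum_{n\ge1}|G_{n-1}\setminus G_n|\le K^3 .\tag{15}$$

We repeatedly use the following consequence of the definition of $A_k$:
$$A_k(x)\ge D_u(x)\,A_{k-u}(F^ux)\qquad(0\le u\le k).\tag{16}$$

**Lemma 6.** Let $b\in G_{n-1}$, $1\le k\le n$ and $D_k(x)>0$. Then
$$D_k(x)A_k(x)\ge\Lambda^{2(k-1)}\qquad\text{and}\qquad A_k(x)\ge\frac{\Lambda^{k-1}}{g(F^{k-1}x)} .$$

*Proof.* The last term of $A_k(x)$ is $D_k(x)/g(F^{k-1}x)^2$, so the second inequality follows from the first. We prove the first by induction on $k$. For $k=1$ it is an equality.

Let $k\ge2$. If $D_u(x)\ge\Lambda^u$ for some $1\le u<k$, then (16) and the induction hypothesis give
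$$D_k(x)A_k(x)\ge D_u(x)^2\,D_{k-u}(F^ux)\,A_{k-u}(F^ux)\ge\Lambda^{2(k-1)} .$$

Otherwise $D_u(x)<\Lambda^u$ for all $1\le u<k$. Let $z$ be the critical point nearest to $x$, and put $v=F(z)$ and $\Delta=M^3g(x)^2/2$. By (3), $|F(x)-v|\le\Delta$.

We claim that $\Delta A_u(v)\le c_0$ for $0\le u<k$. This is clear for $u=0$. If it holds for $u-1$, Lemma 1 with zero kicks gives
$$g(x)D_i(v)\le2D_{i+1}(x)<2\Lambda^{i+1}\qquad(i<u).$$
Since $b\in G_{n-1}$ and $K$ is large,
$$\Delta A_u(v)=\frac{M^3}2\sum_{i<u}\frac{g(x)^2D_i(v)^2}{D_{i+1}(v)}\le2M^3\sum_{i\ge0}\Big(\frac{\Lambda^2}K\Big)^{i+1}\le c_0 .$$
This proves the claim. Using $A_k(x)\ge1/g(x)$ and Lemma 1 once more,
$$D_k(x)A_k(x)\ge D_{k-1}(Fx)\ge\tfrac12K^{k-1}\ge\Lambda^{2(k-1)}.\qquad\blacksquare$$

Fix $n\ge1$ and $z\in Z$. Consider the following functions of $b$:
$$v_j=F^{j+1}(z),\qquad d_j=g(v_j),\qquad D_j=D_j(v_0),\qquad A_j=A_j(v_0).$$
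When $D_j>0$, the chain rule gives
$$\frac{dv_j}{db}=(F^j)'(v_0)\sum_{i=0}^j\frac1{(F^i)'(v_0)} .$$
Therefore
$$\tfrac12D_j\le\Big|\frac{dv_j}{db}\Big|\le\tfrac32D_j\qquad\text{whenever }D_i\ge\tfrac12K^i\text{ for }1\le i\le j.\tag{17}$$
In particular, the parameters in $G_{n-1}$ with $d_{n-1}=0$ are isolated, so they form a null set. Let $G$ be the rest of $G_{n-1}$. For $b\in G$ and $0\le j<n$, define
$$\ell_j=\frac{D_j}{A_j}\quad(\ell_0=\infty),\qquad\pi_j=\min\Big\{1,\frac{d_j}{\min(\ell_j,L)}\Big\}.$$

Informally, $\ell_j$ is the length over which $v_j$ moves with bounded distortion as $b$ varies. Then $\pi_j$ plays the role of the conditional probability of coming as close to $Z$ as $v_j$ does. The next lemma makes this precise.

**Lemma 7.** For $s_0,\dots,s_{n-1}\in(0,1]$, the set $S=\{b\in G:\pi_j\le s_j\text{ for all }j<n\}$ satisfies
$$|S|\le C^nL\prod_{j<n}s_j .$$

*Proof.* For $b\in S$ and $1\le j\le n$, let $I_j(b)$ be the open arc with centre $b$ and radius $c_0/(10A_j(b))$. Since $A_j\ge1/(ML)$, the fivefold enlargement $5I_j(b)$ is a proper arc.

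Replacing $b$ by $b'$ moves $v_0$ by $b'-b$ and adds the kick $b'-b$ at each step. So for $b'\in5I_j(b)$, Lemma 1(b) applies up to time $j$ with $\Delta=c_0/A_j(b)\ge2|b'-b|$. It shows that the numbers $d_i$ for $i<j$, and $D_i$ for $i\le j$, change by a factor of at most $2$. Hence $\ell_j$ changes by a factor of at most $8$. If $j<n$, then (17) also gives
$$\tfrac14D_j(b)\le|dv_j/db|\le3D_j(b)\qquad\text{on }5I_j(b).\tag{18}$$

Put $U_0=\mathbb T$ and $U_j=\bigcup_{b\in S}I_j(b)$. Then $S\subset U_n\subset\dots\subset U_0$. It suffices to prove $|U_{j+1}|\le Cs_j|U_j|$ for $j<n$. We may assume $s_j<1$. Then for $b\in S$ and $b'\in I_{j+1}(b)$,
$$d_j(b')\le2d_j(b)\le2s_j\min(\ell_j(b),L).\tag{19}$$
By (3), $|\{g\le s\}|\le Cs$ for all $s>0$. Since $b\mapsto v_0$ is a rotation, (19) settles the case $j=0$.

Let $j\ge1$. By the Vitali covering lemma there are disjoint arcs $I_j(b_\alpha)$, with $b_\alpha\in S$, such that every $I_j(b)$ with $b\in S$ lies in some $5I_j(b_\alpha)$. Fix $\alpha$ and put $\ell=\ell_j(b_\alpha)$. If $I_j(b)\subset5I_j(b_\alpha)$, then $\ell_j(b)\le8\ell$. So by (19), $I_{j+1}(b)$ lies in
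$$Y_\alpha=\{b'\in5I_j(b_\alpha):\ g(v_j(b'))\le16s_j\min(\ell,L)\}.$$
By (18), the lift of $v_j$ maps $5I_j(b_\alpha)$ monotonically onto an interval of length at most $C\ell$. That interval covers the circle at most $C(1+\ell/L)$ times. Hence
$$|Y_\alpha|\le\frac{C(1+\ell/L)\,s_j\min(\ell,L)}{D_j(b_\alpha)}\le\frac{Cs_j\ell}{D_j(b_\alpha)}=\frac{Cs_j}{A_j(b_\alpha)}\le Cs_j|I_j(b_\alpha)| .$$
Summing over $\alpha$ gives $|U_{j+1}|\le Cs_j|U_j|$. $\blacksquare$

**Lemma 8.** Put $\tau=K^3\Lambda^{-n/2}$. If $b\in G$ and $D_n<K^n$, then there is $j<n$ such that
$$\pi_j\le\frac{d_j}L\qquad\text{and}\qquad\prod_{i<n,\ i\ne j}\pi_i\le\frac{C^n\tau}{d_j\max(1,d_j)} .$$

*Proof.* Note that $d_{n-1}=D_n/D_{n-1}<K$. Call a time $s<n$ *wide* if $\ell_s\ge L$. The time $0$ is wide. If $s$ is wide, then $\pi_s\le d_s/L$, and since $d_s\le ML$,
$$A_{s+1}=A_s+\frac{D_s}{d_s}\le\frac{D_s}L+\frac{D_s}{d_s}\le\frac{2MD_s}{d_s}.\tag{20}$$
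Thus $\ell_{s+1}\ge d_s^2/(2M)$. In particular,
$$d_s\le\sqrt{2ML}\qquad\text{if $s$ is wide, $s+1<n$, and $s+1$ is not wide.}\tag{21}$$

If $i$ is not wide, then $\pi_i\le2/(1+\ell_i/d_i)=2A_i/A_{i+1}$. Suppose that $s$ is wide, $s<t\le n$, and no time strictly between $s$ and $t$ is wide. Telescoping, and then using (16) and (20), gives
$$\prod_{s<i<t}\pi_i\le2^{t-s-1}\frac{A_{s+1}}{A_t}\le\frac{C^{t-s}}{d_s\,A_{t-s}(v_s)} .\tag{22}$$

Let $j$ be the last wide time, and let $r$ be the number of wide times before $j$. Consider consecutive wide times $s<t$. Lemma 6 gives $A_{t-s}(v_s)\ge\Lambda^{t-s-1}/(ML)$. With $\pi_s\le d_s/L$ and (22), this yields
$$\prod_{s\le i<t}\pi_i\le C^{t-s}\Lambda^{-(t-s-1)} .$$

Moreover, $D_t\ge LA_t\ge LD_s/d_s$. If $t=s+1$, this says $D_t/D_s=d_s\ge\sqrt L$. If $t>s+1$, it combines with (21) to give $D_t/D_s\ge\sqrt{L/(2M)}$. Multiplying over the $r$ consecutive pairs,
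$$\prod_{i<j}\pi_i\le C^j\Lambda^{-(j-r)},\qquad D_j\ge\Big(\frac L{2M}\Big)^{r/2}.\tag{23}$$

Put $k=n-j$, $W=A_k(v_j)$ and $d^+=\max(1,d_j)$. By (22),
$$\prod_{j<i<n}\pi_i\le\frac{C^k}{d_jW}.\tag{24}$$

*Case 1: $r\le n/2$.* If $k=1$, then $d_j<K$ and $W=1/d_j\ge d^+/K^2$. If $k\ge2$, then Lemma 6, (16) and $d_{n-1}<K$ give both
$$W\ge\Lambda^{k-1}/K\qquad\text{and}\qquad W\ge d_jA_{k-1}(v_{j+1})\ge d_j\Lambda^{k-2}/K .$$
So $W\ge d^+\Lambda^{k-1}/K^2$ for every $k\ge1$. By (23) and (24),
$$\prod_{i\ne j}\pi_i\le\frac{C^nK^2\Lambda^{-(n-1-r)}}{d_jd^+}\le\frac{C^n\tau}{d_jd^+}.$$

*Case 2: $r>n/2$.* Since $r\le n-1$, we have $r\ge2$, and so $r-1>n/4$. Also $d^+\le\sqrt{2ML}$. This follows from (21) if $k\ge2$, and from $d_j<K$ if $k=1$. By Lemma 6, (23) and $L\ge K^{16}$,
$$W\ge\frac1{D_k(v_j)}=\frac{D_j}{D_n}\ge C^{-n}d^+L^{(r-1)/2}K^{-n}\ge C^{-n}d^+K^n .$$
Since every $\pi_i\le1$ and $K^{-n}\le\tau$, the conclusion follows from (24). $\blacksquare$

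**Proof of Theorem D.** Let $b\in G$ satisfy $D_n<K^n$, and take $j$ from Lemma 8. Choose $d\in2^{\mathbb Z}$ with $d/2<d_j\le d$, and put $s_j=\min(1,d/L)$. For $i\ne j$, choose $s_i\in\{1,\frac12,\frac14,\dots\}$ with $s_i/2<\pi_i\le s_i$.

Then $b$ lies in the corresponding set $S$ of Lemma 7. By Lemma 8, the chosen numbers satisfy
$$\prod_{i\ne j}s_i\le\Big(\frac{C^n\tau}{d\max(1,d)}\Big)^{3/4}\prod_{i\ne j}s_i^{1/4}.$$
The sum of $\prod_{i\ne j}s_i^{1/4}$ over all dyadic choices is at most $C^n$. Summing the bound of Lemma 7 over all $j$, $d$ and $(s_i)$ that occur gives
$$|\{b\in G:D_n<K^n\}|\le nC^n\tau^{3/4}\sum_{d\in2^{\mathbb Z}}\frac{d^{1/4}}{\max(1,d)^{3/4}}\le K^{9/4}\big(C\Lambda^{-3/8}\big)^n .$$
For $K$ large we have $C\Lambda^{-3/8}\le\frac12$. Summing over $n\ge1$ and $z\in Z$ then bounds the left side of (15) by $NK^{9/4}\le K^3$. $\blacksquare$

**Proof of Theorem B.** Fix $K\ge K_0$ with $\sum_{j\ge1}K^{-j/2}\le\theta/2$. Let $\mathcal G_L$ be the set of $a$ such that $D_j(v)\ge K^j$ for all $j$ and all critical values $v$. By Theorem D, its complement has measure at most $K^3/L$ for large $L$. For $a\in\mathcal G_L$ and any $\varepsilon>0$, condition (2) holds once $k$ is large enough. Theorem C applies. $\blacksquare$

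## 6. Sharpness

Theorem A(b) shows that the threshold in Theorem A(a) is sharp. We now justify the other optimality claims.

**The exceptional sets in Theorems B and D.** This is the construction of [LS, Proposition 4]. Let $z\in Z$ and $r=1/(2M)$. Suppose that $\operatorname{dist}(F(z),z)\le r/4$ and $0\le\sigma\le r/4$. By (3), every perturbed map sends $[z-r,z+r]$ into itself, and $g\le\frac12$ there.

Thus, on an interval of parameters $a$ of length $1/(4ML)$, the unperturbed map has an attracting fixed point that attracts a critical orbit. For these parameters and every $\varepsilon\le1/(8ML)$, there is a stationary measure with negative exponent. So the order $1/L$ is optimal in both theorems.

**The noise scale in Theorem C.** This adapts the sink construction of [BY, Section 3.1]. Suppose that $F^{k+1}(z)=z$ for some $z\in Z$. Write $D_j=D_j(F(z))$, and assume that $\sum_{j=1}^kD_j^{-1/2}\le1$ and $D_j\le D_k$ for $j\le k$. These two assumptions hold under (1) for large $L$.

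Put $r=1/(6MD_k)$ and suppose that $\sigma\le r^2$. Since $A_k(F(z))\le D_k^2$, Lemma 1 applies with $\Delta=3Mr^2$, as in Step 2 of Section 3. It shows that every composition of $k+1$ perturbed maps sends $[z-r,z+r]$ into itself, with derivative at most $Mr\cdot2D_k=\frac13$ in modulus.

So a negative exponent occurs when $\sqrt{\varepsilon L}\,D_k\le1/(6M)$. The lower bound on $\sqrt{\varepsilon L}\,D_k$ required by (2) is therefore necessary in general, up to a constant factor.

**The error term.** Take $q=1$, $\psi(x)=\sin2\pi x$ and $\varepsilon=L^{-1/2}$. By (7) and (8) with $r=\sqrt\sigma=L^{1/4}$, the stationary density satisfies $\operatorname{Var}\rho\le CL^{-1/4}\|\rho\|$. Hence $\|\rho-1\|\le CL^{-1/4}$. Lemma 2, applied to $\rho-1$, gives $\|\rho-P1\|_{3/2}\le CL^{-3/4}$.

Return to the original coordinates and put $\phi_L=\log|\psi'+1/L|$. Uniformly in $a$,
$$\lambda(a)-\log L=\mathbb E\int_0^1\phi_L(a+x+L\sin2\pi x+\omega)\,dx+O(L^{-3/4}).$$
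The Fourier coefficient of $\phi_L$ at frequency $2$ tends to that of $\log|\cos2\pi x|$, which is $\frac12$. Therefore
$$\int_0^1\lambda(a)e^{-4\pi ia}\,da=\big(\tfrac12+o(1)\big)\,\mathsf J_2(4\pi L)+O(L^{-3/4}),$$
where $\mathsf J_2$ is the Bessel function. Since $\limsup_{s\to\infty}\sqrt s\,|\mathsf J_2(s)|>0$, we conclude that
$$\limsup_{L\to\infty}\ \sqrt L\,\sup_a|\lambda(a)-\log L-\chi|>0 .$$
Thus the error $O(L^{-1/2})$ cannot be replaced by $o(L^{-1/2})$.

## References

[ALV] V. Araújo, S. Luzzatto, M. Viana, *Invariant measures for interval maps with critical points and singularities*, Adv. Math. 221 (2009); arXiv:0805.2099.

[BV] V. Baladi, M. Viana, *Strong stochastic stability and rate of mixing for unimodal maps*, Ann. Sci. École Norm. Sup. 29 (1996).

[BC] M. Benedicks, L. Carleson, *On iterations of $1-ax^2$ on $(-1,1)$*, Ann. of Math. 122 (1985).

[BY] A. Blumenthal, Y. Yang, *Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 419–455; arXiv:1805.09219.

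[LY] A. Lasota, J. A. Yorke, *On the existence of invariant measures for piecewise monotonic transformations*, Trans. Amer. Math. Soc. 186 (1973).

[LS] Z. Lian, M. Stenlund, *Positive Lyapunov exponent by a random perturbation*, Dyn. Syst. 27 (2012); arXiv:1012.4303.

[NS] T. Nowicki, S. van Strien, *Invariant measures exist under a summability condition for unimodal maps*, Invent. Math. 105 (1991).

[Sh] W. Shen, *On stochastic stability of non-uniformly expanding interval maps*, Proc. London Math. Soc. 107 (2013).

[Ta] H. Takahasi, *Asymptotic likelihood of chaos for smooth families of circle maps*, arXiv:0908.0448.

[Ts] M. Tsujii, *Positive Lyapunov exponents in families of one dimensional dynamical systems*, Invent. Math. 111 (1993).
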